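\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\parskip=\medskipamount
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cr}{{\rm Cr}}
\newcommand{\vol}{{\rm vol}}

\begin{document}
\title{De Rham classes in bounded cohomology and negatively curved metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold with a negatively curved metric $g$.
Integration over geodesic simplices maps closed $k$-forms to
$H_b^k(\pi_1M,\R)$. We show that for $k\geq 3$ this map is independent
of $g$ and agrees with integration over barycentric simplices, while for
$k=2$ it determines $g$ up to scale. On a surface, the images of the maps
defined by essentially different metrics are linearly independent modulo
the Euler class. In higher dimension, the image detects constant curvature.
\end{abstract}

\maketitle

\section{Introduction}

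Let $(M,g)$ be a closed connected smooth Riemannian manifold of negative
curvature and dimension $n\geq 2$, with universal covering $X$ and
fundamental group $\Gamma$. The \emph{bounded cohomology}
$H_b^k(\Gamma,\R)$ is computed by the complex of bounded
$\Gamma$-invariant functions $X^{k+1}\to\R$. Iterated coning assigns to
$x_0,\dots,x_k\in X$ a \emph{geodesic simplex}
$\sigma_g(x_0,\dots,x_k)$, whose volume is uniformly bounded if $k\geq2$
\cite{IY}. Integrating the lift of a closed $k$-form $\omega$ over these
simplices therefore defines a class
\[\Psi^k_g(\omega)\in H_b^k(\Gamma,\R)\qquad(k\geq 2),\]
the \emph{de Rham class} of $\omega$. Its image in
$H^k(\Gamma,\R)=H^k(M,\R)$ is the usual class of $\omega$.

Barge and Ghys \cite{BG} proved that $\Psi_g^2$ is injective if $M$ is an
oriented surface. In this case the class $e=\Psi^2_g(K_g\vol_g)$ of the
curvature form does not depend on $g$. By the Gauss--Bonnet formula, it is
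a nonzero multiple of the real bounded Euler class. Frigerio and
Had\v{z}iosmanovi\'c \cite{FH} studied the \emph{bounded area class}
$\Psi^2_g(\vol_g)$. They showed that it recognizes whether the curvature
is constant, and that these classes span an infinite dimensional space as
$g$ varies.

For $k\geq 3$ one can also integrate over the \emph{barycentric simplices}
of \cite{LS,CW}, whose definition is recalled in Section 2. Frigerio and
Milizia \cite[Questions 7 and 8]{FM} ask whether the two kinds of
simplices give the same classes, and how the map $\Psi^k_g$ and its image
change with the metric. The purpose of this paper is to address these
questions. In degree at least three no choice matters.

\bigskip
{\bf Theorem A:} {\it Let $\omega$ be a closed $k$-form on $M$, where
$k\geq 3$.
\begin{enumerate}
\item Let $(N,h)$ be closed and negatively curved, and let $f:N\to M$ be a
smooth map which lifts to a quasi-isometric embedding of the universal
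coverings. Then $f^*\Psi^k_g(\omega)=\Psi^k_h(f^*\omega)$. In particular,
$\Psi^k_g$ does not depend on $g$.
\item Integration of $\omega$ over barycentric simplices also defines the
class $\Psi^k_g(\omega)$.
\end{enumerate}}
\bigskip

Some hypothesis on $f$ is necessary: the bounded volume class of a fibered
hyperbolic $3$-manifold is nonzero on the fiber \cite{So}.

In degree two the opposite happens. Call two metrics $g,g'$ on a surface
\emph{equivalent} if $g'=c\,\phi^*g$ for some $c>0$ and some
diffeomorphism $\phi$ isotopic to the identity. For equivalent metrics the
maps $\Psi^2_g,\Psi^2_{g'}$ have the same image. Apart from this, the only
linear relations among de Rham classes come from the Euler class.

\bigskip
{\bf Theorem B:} {\it Let $g_1,\dots,g_m$ be pairwise inequivalent
negatively curved metrics on a closed oriented surface, and let
$\omega_1,\dots,\omega_m$ be smooth $2$-forms. Then
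$\sum_i\Psi^2_{g_i}(\omega_i)=0$ if and only if
$\omega_i=c_iK_{g_i}\vol_{g_i}$ for constants $c_i$ with $\sum_ic_i=0$.}
\bigskip

The case $m=1$ is the theorem of Barge and Ghys, which we use. The case
$m=2$ is essentially contained in the weighted marked length spectrum
rigidity of Gogolev and Rodriguez Hertz \cite{GR}, who compare two flows
by means of asymptotics at homoclinic orbits. Our argument is different
and applies to all $m$. We obtain the following strengthening of the
results of \cite{FH} mentioned above.

\bigskip
{\bf Corollary C:} {\it Let $M$ be oriented.
\begin{enumerate}
\item If $n=2$, the bounded area classes of pairwise inequivalent
negatively curved metrics of nonconstant curvature are linearly independent
modulo $e$. The bounded area class determines such a metric up to isotopy.
\item If $n\geq 3$, the class $\Psi^n_g(\vol_g)$ depends only on the total
volume of $g$.
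\end{enumerate}}
\bigskip

Our last result concerns degree two in all dimensions. It requires no
pinching assumption.

\bigskip
{\bf Theorem D:} {\it Let $g,g_0$ be negatively curved metrics on $M$.
\begin{enumerate}
\item $\Psi^2_g=\Psi^2_{g_0}$ if and only if $g$ is a constant multiple of
$g_0$.
\item If $n\geq3$, if $g_0$ has curvature $-1$ and if the image of
$\Psi^2_g$ is contained in the image of $\Psi^2_{g_0}$, then $g$ has
constant curvature.
\end{enumerate}}
\bigskip

We do not decide whether the analogue of Theorem B holds for $n\geq3$.

Section 2 contains the proof of Theorem A. In Section 3 we attach a cross
ratio to an exact $2$-form and estimate it. Theorem B is proved in
Section 4, where we show that on a surface this cross ratio is almost
Lipschitz with respect to the Liouville current, and play the currents of
different metrics against each other. Section 5 contains the proof of
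Theorem D, and Section 6 the proof of Corollary C.

Rescaling a metric does not change its de Rham classes, so we always
assume that the curvature is at most $-1$. Forms on $M$ and their lifts to
$X$ are denoted by the same symbol.

\section{Classes of degree at least three}

In this section a \emph{chain} is a finite integral combination of
Lipschitz simplices in $X$, regarded as a current. By comparison of Jacobi
fields, the geodesic cone over a $j$-cycle $Z$ $(j\geq1)$ has mass at most
${\rm mass}(Z)/j$. Thus cycles of bounded mass bound chains of bounded
mass.

Let $\Lambda$ be a group which acts freely on a set $Y$ and acts on $X$
through a homomorphism to $\Gamma$. A \emph{system of simplices} is an
equivariant chain map $s=(s_j)$ from the complex $\mathbb{Z}[Y^{j+1}]$ to
the chains in $X$. We call it \emph{bounded} if for every $j\geq 3$ the
mass of $s_j$ is bounded on $Y^{j+1}$.

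\bigskip
{\bf Lemma 2.1:} {\it Let $s,s'$ be bounded systems with $s_0=s'_0$.
Assume that there is an equivariant assignment $h_1$ of $2$-chains to
pairs such that $\partial h_1=s_1-s_1'$ and such that the cycles
$(s_2-s_2'-h_1\partial)(y)$ $(y\in Y^3)$ bound chains of uniformly bounded
mass. Then for every closed $k$-form $\omega$ on $M$ with $k\geq 3$, the
cocycles $\int_{s_k}\omega$ and $\int_{s'_k}\omega$ define the same bounded
class.}

{\it Proof:} We construct equivariant maps $h_j$ $(j\geq2)$ of bounded
mass with
\[\partial h_j=s_j-s'_j-h_{j-1}\partial.\]
As the action on $Y$ is free, it suffices to choose $h_j$ on one tuple in
each orbit. For $j=2$ this is possible by assumption. For $j\geq 3$ the
right hand side is a cycle of bounded mass by induction, and we take a cone
over it. By Stokes' theorem, $\int_{s_k}\omega-\int_{s_k'}\omega$ is the
coboundary of the invariant cochain $\int_{h_{k-1}}\omega$. This cochain is
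bounded since $k-1\geq2$. \qed

\bigskip
To apply the lemma we use the exponential cancellation along the sides of
a geodesic triangle by which Hamenst\"adt \cite[Lemma 2.1]{H} bounds the
defect of a quasi-morphism. Here it is applied to strips instead of arcs.
We need the following standard estimate. If $q\in[x,y]$ and
$d(q,[y,z])\geq1$, then
\begin{equation}\label{thin}
d(q,[x,z])\leq 3e^{-d(q,[y,z])}.
\end{equation}
It follows by comparison from the fact that for a point on a side of an
ideal hyperbolic triangle, the hyperbolic sines of its distances to the
other two sides have product $1$.

\bigskip
{\bf Proposition 2.2:} {\it Part (1) of Theorem A holds.}

{\it Proof:} Let $Y$ be the universal covering of $N$ and let $F:Y\to X$
be a lift of $f$. It is Lipschitz, so the systems $s=F\circ\sigma_h$ and
$s'=\sigma_g\circ F$ have bounded mass in each dimension $j\geq2$. We check
the hypothesis of Lemma 2.1. All constants below depend only on $F$.

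Let $c_{xy}$ be the unit speed geodesic from $x$ to $y$ in $Y$. By the
Morse lemma, the Hausdorff distance between $Fc_{xy}$ and $[Fx,Fy]$ is at
most some constant $D$. Let $u_{xy}(t,\cdot):[0,1]\to X$ be the geodesic
from $Fc_{xy}(t)$ to its nearest point on $[Fx,Fy]$. The strips $u_{xy}$
are uniformly Lipschitz, by convexity of the distance. Suitably oriented,
they define chains $h_1(x,y)=-h_1(y,x)$ with $\partial h_1=s_1-s_1'$.

Now fix $x,y,z\in Y$ and put $r_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. Define
$r_y,r_z$ in the same way, so that $d(x,y)=r_x+r_y$. Up to sign,
$h_1\partial(x,y,z)$ is the sum of
\[Z_x=u_{xy}|_{[0,r_x]\times[0,1]}-u_{xz}|_{[0,r_x]\times[0,1]}\]
and the two chains obtained by permuting $x,y,z$ cyclically.

Let $t\leq r_x-T$, where $T$ is a large constant. Put $p=Fc_{xy}(t)$ and
$p'=Fc_{xz}(t)$, and let $q\in[Fx,Fy]$ and $q'\in[Fx,Fz]$ be their nearest
points. Since $d(x,[y,z])\geq r_x$, the points $c_{xy}(t),c_{xz}(t)$ have
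distance at least $r_x-t$ from $[y,z]$. As $F$ is a quasi-isometric
embedding, $q$ and $q'$ have distance at least $\kappa(r_x-t)\geq 1$ from
$[Fy,Fz]$, for a constant $\kappa\in(0,1]$. Applying (\ref{thin}) in $Y$
and in $X$, we see that
\[d(p,p'),\quad d(q,[Fx,Fz]),\quad d(q',[Fx,Fy])\]
are all at most $\epsilon(t)=Ce^{-\kappa(r_x-t)}$.

Write $\epsilon=\epsilon(t)$. Choose $w\in[Fx,Fy]$ within $\epsilon$ of
$q'$ and $w'\in[Fx,Fz]$ within $\epsilon$ of $q$. Then
\[d(p,w)\leq d(p',q')+2\epsilon\leq d(p',w')+2\epsilon
\leq d(p,q)+4\epsilon.\]
Because $q$ is a nearest point, we have
$d(q,w)^2\leq d(p,w)^2-d(p,q)^2\leq 8D\epsilon+16\epsilon^2$. Therefore the
distance between $u_{xy}(t,\cdot)$ and $u_{xz}(t,\cdot)$ is at most
$C'\sqrt{\epsilon(t)}$.

The integral of $\sqrt{\epsilon(t)}$ over $t\leq r_x-T$ is uniformly
bounded. So the geodesic homotopy between the two strips over this range
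has bounded $3$-volume, and its four side faces have bounded area. The
parts of the strips with $r_x-T\leq t\leq r_x$ have bounded area as well.
Thus $Z_x=\partial R_x+E_x$, where $R_x$ and $E_x$ have bounded mass.

It follows that $(s_2-s_2'-h_1\partial)(x,y,z)$ is the sum of the boundary
of a chain of bounded mass and a cycle of bounded mass. The latter has a
filling of bounded mass, so Lemma 2.1 applies. \qed

\bigskip
We turn to barycentric simplices. For $z\in\partial X$ let $b_z$ be the
Busemann function which vanishes at a fixed base point. For $z\in X$ put
$b_z=\log\cosh d(z,\cdot)$. In both cases $b_z$ is of class $C^2$, and
Hessian comparison gives
\[|db_z|\leq1,\qquad \nabla^2b_z\geq g-db_z\otimes db_z.\]
Call a probability measure \emph{admissible} if it is either a Dirac mass
at a point of $X$ or an atomless measure on $\partial X$.

Let $\mu_0,\dots,\mu_j$ be admissible and let $a$ be a point of the
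spherical simplex $\{a_i\geq0,\ \sum a_i^2=1\}$. Put
\[\mu=\sum a_i^2\mu_i,\qquad B=\int b_z\,d\mu(z),\qquad
H=\int db_z\otimes db_z\,d\mu(z).\]
The trace of $H$ is at most $1$. For a unit vector $w$, the equality
$|db_z(w)|=1$ holds only for two points $z\in\partial X$. Hence
$\nabla^2B\geq g-H>0$. The slope of $B$ tends to $1$ along every ray, so
$B$ has a unique minimum $p(a)$, which is a $C^1$ function of $a$. We
denote the simplex $a\mapsto p(a)$ by $\beta(\mu_0,\dots,\mu_j)$. The
construction is equivariant and compatible with faces.

Let $(\nu_x)_{x\in X}$ be an equivariant family of atomless probability
measures on $\partial X$, for instance the normalized Patterson--Sullivan
measures. The \emph{barycentric simplices} are the simplices
$\beta(\nu_{x_0},\dots,\nu_{x_j})$. The first part of the next lemma is the
Jacobian estimate of Besson, Courtois and Gallot \cite{BCG}.

\bigskip
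{\bf Lemma 2.3:} {\it For $j\geq3$ the volume of
$\beta(\mu_0,\dots,\mu_j)$ is bounded in terms of $j$. The same is true for
$j=2$ if the $\mu_i$ are Dirac masses.}

{\it Proof:} Put $B_i=\int b_z\,d\mu_i$. Differentiate the identity
$\sum a_i^2dB_i(p(a))=0$ and use the Cauchy--Schwarz inequality to obtain
\[|\nabla^2B(Dp(u),w)|=2\Bigl|\sum a_iu_i\,dB_i(w)\Bigr|
\leq2|u|\,H(w,w)^{1/2}.\]
Suppose that $Dp$ is injective at $a$. Let
$\lambda_1\geq\dots\geq\lambda_j$ be the eigenvalues of the restriction of
$H$ to the image of $Dp$. Taking determinants on this image gives
\[{\rm Jac}(p)\leq 2^j\prod_i\frac{\sqrt{\lambda_i}}{1-\lambda_i}.\]
For $i\geq2$ we have $\lambda_i\leq\min\{1/2,1-\lambda_1\}$. Hence
${\rm Jac}(p)\leq2^{2j-1}$ if $j\geq3$, and
${\rm Jac}(p)\leq8(1-\lambda_1)^{-1/2}$ if $j=2$.

Now let $j=2$ and $\mu_i=\delta_{x_i}$. Let $w$ be a unit eigenvector for
$\lambda_1$, put $t_i=db_{x_i}(w)$, and choose $\epsilon_i=\pm1$ with
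$\epsilon_it_i\geq0$. Since $\sum a_i^2t_i=0$, we have
\[\Bigl|\sum\epsilon_ia_i^2\Bigr|\leq\sum a_i^2(1-|t_i|)
\leq\sum a_i^2(1-t_i^2)=1-\lambda_1.\]
Thus ${\rm Jac}(p)$ is bounded by the sum, over all choices of signs, of the
functions $8|\sum\epsilon_ia_i^2|^{-1/2}$. These are integrable on the unit
sphere, because $0$ is a regular value of $\sum\epsilon_ia_i^2$ there. \qed

\bigskip
{\bf Proposition 2.4:} {\it Part (2) of Theorem A holds.}

{\it Proof:} By Lemma 2.3, the function
$c(\mu_0,\dots,\mu_k)=\int_{\beta(\mu_0,\dots,\mu_k)}\omega$ is a bounded
invariant cocycle on the set of admissible measures. Its pull-backs under
$x\mapsto\nu_x$ and $x\mapsto\delta_x$ differ, up to sign, by the
coboundary of the bounded cochain
\[\sum_i(-1)^ic(\nu_{x_0},\dots,\nu_{x_i},\delta_{x_i},\dots,
\delta_{x_{k-1}}).\]
So it suffices to compare the system
$s=\beta(\delta_{x_0},\dots,\delta_{x_j})$ with $s'=\sigma_g$.

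The simplex $\beta(\delta_x,\delta_y)$ is a path from $x$ to $y$. It lies
in $[x,y]$, since projection to this segment does not increase the distance
to $x$ or to $y$. Hence $s_1=s_1'$ as currents. By Lemma 2.3 the cycles
$s_2-s_2'$ have bounded mass, and Lemma 2.1 applies with $h_1=0$. \qed

\section{Cross ratios of exact two-forms}

Let $\G$ be the space of oriented geodesics in $X$. As the orbit space of
the geodesic flow, it is a smooth manifold. Taking end points identifies it
topologically with the space of pairs $(\eta,\xi)$ of distinct points of
$\partial X$. The boundary $\partial X=\partial\Gamma$ does not depend on
the metric, but the smooth structure of $\G$ does.

Choose a smooth compactly supported function $\chi$ on $X$ with
$\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$. For a smooth $1$-form $\alpha$
on $M$ define
\[G(c)=\int_c\chi\alpha\qquad(c\in\G).\]
This is a smooth function on $\G$ with compact support. By a
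\emph{quadruple} we mean a tuple $Q=(\eta,\eta',\xi,\xi')$ of boundary
points with $\{\eta,\eta'\}\cap\{\xi,\xi'\}=\emptyset$. Put
\[\square G(Q)=G(\eta,\xi)-G(\eta,\xi')-G(\eta',\xi)+G(\eta',\xi'),\qquad
\Cr_{g,\alpha}(Q)=\sum_{\gamma\in\Gamma}\square G(\gamma Q).\]

\bigskip
{\bf Lemma 3.1:} {\it The series converges absolutely. For every compact
set of quadruples there is a constant $C$ with the following property. If
$Q$ belongs to this set and $|\square G(\gamma Q)|\leq\delta\leq1/2$ for
all $\gamma$, then $|\Cr_{g,\alpha}(Q)|\leq C\delta\log(1/\delta)$.}

{\it Proof:} The four geodesics of $Q$ meet a fixed ball about a point
$o\in X$. The term $\square G(\gamma Q)$ is the signed sum of the integrals
of $(\chi\circ\gamma)\alpha$ along them. It vanishes unless $\gamma^{-1}o$
is within a bounded distance of one of them. So for each $r\in\mathbb{N}$
only a bounded number of nonzero terms satisfy
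$r\leq d(o,\gamma^{-1}o)<r+1$.

The eight ends of the four geodesics form four asymptotic pairs, and the
members of a pair are counted with opposite signs. At distance $r$ from $o$
they are $O(e^{-r})$-close in the $C^1$ sense. The terms in question are
therefore $O(e^{-r})$. Summing $\min\{\delta,O(e^{-r})\}$ over $r$ proves
the lemma. \qed

\bigskip
Let $A_{g,\alpha}(\xi_0,\xi_1,\xi_2)$ be the integral of $\alpha$ over the
boundary of the ideal triangle with these vertices, where asymptotic sides
are integrated together as above. It is zero if two vertices coincide. This
is a bounded alternating $\Gamma$-invariant cocycle which is continuous on
triples of distinct points, and
\begin{equation}\label{A}
\Cr_{g,\alpha}(\eta,\eta',\xi,\xi')
=A_{g,\alpha}(\eta,\xi,\xi')-A_{g,\alpha}(\eta',\xi,\xi').
\end{equation}
The restriction of $A_{g,\alpha}$ to an orbit in $\partial X$ represents
$\Psi^2_g(d\alpha)$. See \cite[Lemma 3.10]{BG} for surfaces and the proof
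of \cite[Lemma 2.2]{H} in general.

\bigskip
{\bf Lemma 3.2:} {\it If $\sum_i\Psi^2_{g_i}(d\alpha_i)=0$, then
$\sum_i\Cr_{g_i,\alpha_i}=0$.}

{\it Proof:} Burger and Iozzi \cite[Corollary 2.3, Proposition 3.1]{BI}
show that a bounded alternating invariant cocycle on $(\partial X)^3$ which
is continuous on distinct triples, and which defines the zero class,
vanishes identically. Apply this to $\sum_iA_{g_i,\alpha_i}$ and use
(\ref{A}). \qed

\section{Linear independence for surfaces}

In this section $M$ is an oriented surface. The space $\G$ then carries a
smooth invariant area form, which defines the \emph{Liouville current}
$L=L_g$. The line fields on $\G$ tangent to the curves $\eta={\rm const}$
and $\xi={\rm const}$ are of class $C^1$ \cite{HP}. Consequently the circle
$\partial X$ has a $\Gamma$-invariant $C^1$ structure for which the end
point map is a $C^1$ diffeomorphism. Let $\nu=\nu_g$ be a probability
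measure on $\partial X$ with positive continuous density in this structure.
Then
\begin{equation}\label{product}
dL=\rho(\eta,\xi)\,d\nu(\eta)\,d\nu(\xi),
\end{equation}
where $\rho$ is positive and continuous on $\G$.

\bigskip
{\bf Lemma 4.1:} {\it If $g,g'$ are inequivalent, then $\nu_g$ and
$\nu_{g'}$ are mutually singular.}

{\it Proof:} Since the geodesic flow is ergodic, so is the action of
$\Gamma$ on $(\G,L_g)$, and hence on $(\partial X,\nu_g)$. Thus $\nu_g$ and
$\nu_{g'}$ are either mutually singular or equivalent. In the second case
$L_g$ and $L_{g'}$ are equivalent invariant ergodic measures, so they are
proportional. The length of a closed geodesic is its intersection number
with the Liouville current \cite{O}. The marked length spectra are
therefore proportional, and $g,g'$ are equivalent by the theorem of Otal
\cite{O} and Croke \cite{C}. \qed

\bigskip
Fix disjoint closed arcs $J,I_0\subset\partial X$. For an arc
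$I\subset I_0$ let $\Cr_{g,\alpha}(I)$ be the cross ratio of the quadruple
formed by the end points of $J$ and of $I$, in positive order. This
function of $I$ is additive under subdivision. Put
$\lambda_g(I)=L_g(J\times I)$.

\bigskip
{\bf Lemma 4.2:} {\it For every $\theta\in(0,1)$ there is a constant $C$
such that $|\Cr_{g,\alpha}(I)|\leq C\lambda_g(I)^\theta$ for all arcs
$I\subset I_0$.}

{\it Proof:} Let $\tau$ be the $1$-form on $\G$ which equals $dG$ on the
line field tangent to $\eta={\rm const}$ and vanishes on the other line
field. It is of class $C^1$ and has compact support. Hence $d\tau$ is the
product of the area form with a bounded function, say of absolute value at
most $b$. Let $Q$ be the quadruple of end points of $J$ and $I$. By Stokes'
theorem and the invariance of $L$,
\[|\square G(\gamma Q)|=\Bigl|\int_{\gamma J\times\gamma I}d\tau\Bigr|
\leq b\,\lambda_g(I)\qquad(\gamma\in\Gamma).\]
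If the right hand side is at most $1/2$, the claim follows from Lemma 3.1.
Otherwise it follows from the boundedness of $\Cr_{g,\alpha}$. \qed

\bigskip
The exponent in Lemma 4.2 is smaller than $1$, so mutual singularity alone
is not enough for our purpose. The group action makes it quantitative. Let
$g_1,\dots,g_m$ be pairwise inequivalent, and write $\nu_i,\lambda_i$ for
$\nu_{g_i},\lambda_{g_i}$.

\bigskip
{\bf Lemma 4.3:} {\it There is some $\theta\in(0,1)$ such that for every
$\epsilon>0$ the arc $I_0$ has a finite partition into arcs $I$ with
\[\sum_I\bigl(\lambda_1(I)\lambda_i(I)\bigr)^{\theta/2}<\epsilon
\qquad(i=2,\dots,m).\]}

{\it Proof:} The proof has two steps.

{\sl Step 1:} There is a constant $C\geq1$, and for every nondegenerate arc
$I\subset I_0$ there is some $\gamma\in\Gamma$, such that
\begin{equation}\label{distortion}
\lambda_i(I')\leq C\lambda_i(I)\,\nu_i(\gamma I')
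\quad\text{for all arcs } I'\subset I\text{ and all }i.
\end{equation}

To see this, fix $\eta_0\in J$. The group $\Gamma$ acts cocompactly on
triples of distinct points. Choose $\gamma$ which moves the triple formed
by $\eta_0$ and the end points of $I$ into a fixed compact set. Then the
numbers $\nu_i(\gamma I)$ are bounded below.

We claim that $\gamma J\times\gamma I$ lies in a fixed compact subset of
$\G$. If not, a sequence of such pairs of arcs converges to a pair of
nondegenerate arcs with a common end point. The product of these limit arcs
has infinite measure for the Liouville current $L_0$ of a hyperbolic
metric. This contradicts Fatou's lemma, since
$L_0(\gamma J\times\gamma I)\leq L_0(J\times I_0)<\infty$.

By the claim and (\ref{product}), the number
$\lambda_i(I')=L_{g_i}(\gamma J\times\gamma I')$ is uniformly comparable to
$\nu_i(\gamma J)\nu_i(\gamma I')$. Dividing by the same expression for
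$I'=I$ gives (\ref{distortion}).

{\sl Step 2:} By Lemma 4.1, for every $\delta>0$ there is a finite union of
arcs $U$ with $\nu_1(U)>1-\delta$ and $\nu_i(U)<\delta$ for all $i\geq2$.
Let $\mathcal{P}$ be the partition of the circle into the components of $U$
and of its complement. By the Cauchy--Schwarz inequality,
$\sum_{P\in\mathcal{P}}(\nu_1(P)\nu_i(P))^{1/2}\leq2\sqrt\delta$. Choose
first $\delta$ small and then $\theta<1$ close to $1$, so that
\[\sum_{P\in\mathcal{P}}\bigl(\nu_1(P)\nu_i(P)\bigr)^{\theta/2}
\leq\frac1{4C}\qquad(i\geq2).\]

Subdivide an arc $I\subset I_0$ by $\gamma^{-1}\mathcal{P}$, where $\gamma$
is as in Step 1. Each $P\in\mathcal{P}$ contributes at most two subarcs
$I'$. Hence (\ref{distortion}) gives
\[\sum_{I'}\bigl(\lambda_1(I')\lambda_i(I')\bigr)^{\theta/2}
\leq\frac12\bigl(\lambda_1(I)\lambda_i(I)\bigr)^{\theta/2}
\qquad(i\geq2).\]
The lemma follows by starting from $I_0$ and repeating this subdivision.
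\qed

\bigskip
{\it Proof of Theorem B:} The condition is sufficient by the definition of
$e$. Conversely, assume that $\sum_i\Psi^2_{g_i}(\omega_i)=0$ and write
$\omega_i=c_iK_{g_i}\vol_{g_i}+d\alpha_i$. Integration over $M$ gives
$\sum c_i=0$, and hence $\sum_i\Psi^2_{g_i}(d\alpha_i)=0$. By symmetry it
is enough to show that $d\alpha_1=0$. For $m=1$ this is the injectivity
theorem of \cite{BG}, so let $m\geq2$.

Put $\Cr_i=\Cr_{g_i,\alpha_i}$. By Lemma 3.2 we have
$\Cr_1=-\sum_{i\geq2}\Cr_i$. Fix $J$ and $I_0$, and take $\theta$ from
Lemma 4.3. Lemma 4.2 now gives two upper bounds for $|\Cr_1(I)|$, namely
$C\lambda_1(I)^\theta$ and $C\sum_{i\geq2}\lambda_i(I)^\theta$. Taking their
geometric mean yields
\[|\Cr_1(I)|\leq C\sum_{i\geq2}
\bigl(\lambda_1(I)\lambda_i(I)\bigr)^{\theta/2}.\]
Summing over the partitions from Lemma 4.3, we find that $\Cr_1(I_0)=0$.

The arcs $J$ and $I_0$ were arbitrary. By (\ref{A}), the alternating
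cocycle $A_{g_1,\alpha_1}$ does not change when one vertex moves without
crossing the other two. It is therefore a multiple of the orientation
cocycle, and $\Psi^2_{g_1}(d\alpha_1)$ is a multiple of $e$. This class
vanishes in $H^2(M,\R)$ whereas $e$ does not. So
$\Psi^2_{g_1}(d\alpha_1)=0$, and $d\alpha_1=0$ by \cite{BG}. \qed

\section{Two-forms in arbitrary dimension}

For $1\neq\gamma\in\Gamma$ let $\gamma_g$ be the corresponding closed
$g$-geodesic, and let $\gamma^+,\gamma^-$ be the attracting and the
repelling fixed point of $\gamma$.

\bigskip
{\it Proof of Theorem D, part (1):} Proportional metrics have the same
geodesic simplices. Conversely, assume that $\Psi^2_g=\Psi^2_{g_0}$. The
class $\Psi^2_g(d\alpha)$ is defined by the quasi-morphism
$\gamma\mapsto\int_{[o,\gamma o]}\alpha$, whose homogenization is
$\gamma\mapsto\int_{\gamma_g}\alpha$. Therefore
\[\gamma\mapsto\int_{\gamma_g}\alpha-\int_{\gamma_{g_0}}\alpha\]
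is a homomorphism for every $\alpha$. So for
$1\neq\gamma\in[\Gamma,\Gamma]$, the curves $\gamma_g$ and $\gamma_{g_0}$
define the same current. A closed geodesic of $M$ never traverses an arc in
both directions, and hence the two curves have the same image.

The normal subgroup $[\Gamma,\Gamma]$ has full limit set, so the axes of
its elements are dense in $\G$. By continuity, $g$ and $g_0$ have the same
unparametrized geodesics. A classical theorem of Painlev\'e (see \cite{MT})
then says that
\[v\mapsto(\det g/\det g_0)^{2/(n+1)}g_0(v,v)\]
is invariant under the geodesic flow of $g$. By transitivity, it is
constant on the unit tangent bundle. Thus $g_0=ug$ for a function $u$ such
that $u^{1-2n/(n+1)}$ is constant, and so $u$ is constant. \qed

\bigskip
For part (2) we compare rates of decay. Fix a primitive element
$\gamma\in\Gamma$. For $\eta,\eta'\neq\gamma^+$ and $\xi\neq\gamma^-$ put
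\[Q_m=(\eta,\eta',\gamma^+,\gamma^m\xi).\]
For large $m$ these quadruples stay in a compact set.

\bigskip
{\bf Lemma 5.1:} {\it Let $g_0$ have curvature $-1$ and let
$\ell_0(\gamma)$ be the length of $\gamma_{g_0}$. Then
$\Cr_{g_0,\alpha}(Q_m)=O(me^{-m\ell_0(\gamma)})$ for every $\alpha$.}

{\it Proof:} Here $G$ extends by zero to a smooth function on
$S^{n-1}\times S^{n-1}$. Hence for every quadruple
$Q=(\eta_1,\eta_2,\xi_1,\xi_2)$ we have
\[|\square G(Q)|\leq C|\eta_1-\eta_2||\xi_1-\xi_2|
\leq4C\frac{|\eta_1-\eta_2||\xi_1-\xi_2|}{|\eta_1-\xi_1||\eta_2-\xi_2|}.\]
The right hand side is M\"obius invariant, and for $Q_m$ it is
$O(e^{-m\ell_0(\gamma)})$. Now apply Lemma 3.1. \qed

\bigskip
For an arbitrary negatively curved metric $g$, the element $\gamma^{-1}$
acts on $\G$ as a diffeomorphism $T$ with the hyperbolic fixed point
$c_0=(\gamma^-,\gamma^+)$. Its unstable manifold is $\{(\gamma^-,\xi)\}$,
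and $DT(c_0)$ is the linearized Poincar\'e map of $\gamma_g$. Let $\mu>1$
be the smallest modulus of an unstable eigenvalue of this map.

\bigskip
{\bf Lemma 5.2:} {\it For every $\epsilon>0$ there are points
$\eta,\eta',\xi$, a smooth $1$-form $\alpha$ and a constant $b>0$ such that
$|\Cr_{g,\alpha}(Q_m)|\geq b(\mu+\epsilon)^{-m}$ for infinitely many $m$.}

{\it Proof:} We may assume that $\epsilon$ is small.

{\sl Step 1:} Use a convex chart centered at $c_0$. Split the tangent space
as $E\oplus E'$, according to the eigenvalues of $DT(c_0)$ of modulus
$\leq\mu$ and $>\mu$. Choose a norm $|v|=\max\{|v_E|,|v_{E'}|\}$ such that
$DT(c_0)$ has norm at most $\mu+\epsilon/2$ on $E$ and expands by at least
$\mu+\epsilon$ on $E'$. Put $\mathcal{C}=\{|v_{E'}|\leq|v_E|\}$. If a linear
map $S$ is within $\epsilon/4$ of $DT(c_0)$ and $Sv\in\mathcal{C}$, then
\begin{equation}\label{cone}
v\in\mathcal{C}\quad\text{and}\quad|Sv|\leq(\mu+\epsilon)|v|.
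\end{equation}
Shrink the chart so that $DT$ is within $\epsilon/4$ of $DT(c_0)$ on it.

Choose $\eta$ close to $\gamma^-$ and $\xi$ close to $\gamma^+$, so that all
the geodesics $(\gamma^{-j}\eta,\gamma^l\xi)$ and
$(\gamma^{-j}\eta,\gamma^+)$ with $j,l\geq0$ lie in the chart. The unstable
manifold has a nonzero tangent vector in $E$. So we may also require that
$(\gamma^-,\xi)$ be a nonzero interior point of $\mathcal{C}$. Since all
orbits in $\partial X$ are dense, we can take $\eta,\xi$ and a third point
$\eta'$ to be fixed points of nontrivial elements of $\Gamma$, whose orbits
are distinct from each other and from those of $\gamma^\pm$.

Put $w=(\eta,\gamma^+)$ and $z_m=(\eta,\gamma^m\xi)$. The differences
$v_j=T^jz_m-T^jw$ $(0\leq j\leq m)$ satisfy $v_{j+1}=S_jv_j$, where $S_j$
is an average of derivatives of $T$ in the chart. As $m\to\infty$, the last
difference $v_m$ converges to $(\gamma^-,\xi)$. Backward induction with
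(\ref{cone}) shows that for large $m$,
\begin{equation}\label{displacement}
|z_m-w|\geq b_0(\mu+\epsilon)^{-m}
\end{equation}
with $b_0>0$. Moreover $z_m\to w$. Pass to a subsequence along which
$(z_m-w)/|z_m-w|$ converges. The limit is a nonzero tangent vector of $\G$
at $w$, that is, a nonzero normal Jacobi field $V$ along $w$.

{\sl Step 2:} Put $w'=(\eta',\gamma^+)$ and $w''=(\gamma^-,\xi)$. The
projections of $w,w',w''$ to $M$ are asymptotic to closed geodesics at both
ends. By the choice of the orbits, the projection of $w$ is not closed and
is different from the other two, even up to orientation. So it meets
itself, the other two curves and the limiting closed geodesics in only
countably many points. Hence there is a small ball $U\subset M$, centered
on the projection of $w$, which meets all these curves only in a single arc
of $w$. Let $\alpha$ be supported in a smaller concentric ball.

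Cut $z_m$ at its nearest point to $\gamma^{\lfloor m/2\rfloor}o$. As
$m\to\infty$, the first half becomes uniformly close to $w$, and the second
half becomes uniformly close to $\gamma^mw''$. The same holds for
$(\eta',\gamma^m\xi)$, with $w'$ in place of $w$. Thus for large $m$ the
geodesics $w'$ and $(\eta',\gamma^m\xi)$ do not meet the preimage of the
support of $\alpha$. The geodesics $w$ and $z_m$ meet it only in one
component $\tilde U$ of the preimage of $U$. Therefore
\[\Cr_{g,\alpha}(Q_m)=W(w)-W(z_m),\qquad
\text{where } W(c)=\int_{c\cap\tilde U}\alpha\]
is a smooth function on $\G$.

In Fermi coordinates $(t,y)$ along $w$, take
$\alpha=\psi(t,y)\langle y,V(t)\rangle\,dt$, where $\psi\geq0$ is a bump
function which is positive at the center of $\tilde U$. Then
$dW(V)=\int\psi(t,0)|V(t)|^2dt>0$. The lemma now follows from
(\ref{displacement}). \qed

\bigskip
{\it Proof of Theorem D, part (2):} Let $\gamma$ be primitive and let
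$\alpha$ be as in Lemma 5.2. By assumption
$\Psi^2_g(d\alpha)=\Psi^2_{g_0}(\omega_0)$ for some closed form $\omega_0$.
Passing to ordinary cohomology shows that $\omega_0$ is exact, say
$\omega_0=d\alpha_0$. By Lemma 3.2 we have
$\Cr_{g,\alpha}=\Cr_{g_0,\alpha_0}$. Lemmas 5.1 and 5.2 then give
$\mu+\epsilon\geq e^{\ell_0(\gamma)}$ for every $\epsilon>0$. So all $n-1$
unstable eigenvalues of $\gamma_g$ have modulus at least
$e^{\ell_0(\gamma)}$.

We now use standard thermodynamic formalism for the geodesic flow of $g$
(see \cite{FiH}). The infinitesimal unstable Jacobian is a H\"older function
$\varphi$, and $-\varphi$ has pressure zero. The geodesic flow of $g_0$ is
conjugate to a H\"older time change of the flow of $g$, and its entropy is
$n-1$. Hence there is a H\"older function $\varphi_0$ with periods
$(n-1)\ell_0(\gamma)$ such that $-\varphi_0$ has pressure zero.

We have shown that each period of $\varphi$ is at least the corresponding
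period of $\varphi_0$. Periodic measures are dense, so
$\int\varphi\geq\int\varphi_0$ for every invariant probability measure. The
equilibrium state of $-\varphi$ is therefore also an equilibrium state of
$-\varphi_0$. As the pressures agree, the two functions are cohomologous
and have the same periods.

It follows that all unstable eigenvalues of $\gamma_g$ have modulus exactly
$e^{\ell_0(\gamma)}$. Butler \cite{Bu} proved that a closed negatively
curved manifold of dimension at least three has constant curvature if every
periodic orbit of its geodesic flow has a single Lyapunov exponent on the
unstable bundle. This completes the proof. \qed

\section{Applications}

{\it Proof of Corollary C:} Let $n=2$, and let the metrics $g_i$ be pairwise
inequivalent and of nonconstant curvature. Suppose that
$\sum_ia_i\Psi^2_{g_i}(\vol_{g_i})=ae$. Subtract $aK_{g_1}\vol_{g_1}$ from
the first form and apply Theorem B. It shows that each constant $a_i$ is a
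multiple of the nonconstant function $K_{g_i}$. Hence $a_i=0$.

Next assume that $\Psi^2_g(\vol_g)=\Psi^2_{g'}(\vol_{g'})$ and that $K_g$ is
not constant. By Theorem B the two metrics are equivalent, say
$g'=c\,\phi^*g$. Passing to ordinary cohomology shows that they have the
same area, so $c=1$.

Finally let $n\geq3$. Volume forms with the same integral differ by an
exact form $d\alpha$. The cocycle of $d\alpha$ is the coboundary of the
integral of $\alpha$ over geodesic $(n-1)$-simplices, which is bounded since
$n-1\geq2$. So $\Psi^n_g(d\alpha)=0$, and the claim follows from Theorem A.
\qed

\bigskip
The last argument works in every degree $k\geq3$. Thus $\Psi^k_g$ induces a
section
\[H^k(\Gamma,\R)\to H^k_b(\Gamma,\R)\]
of the comparison map. Theorem A applies to any smooth homotopy
equivalence, so this section depends only on the group $\Gamma$ and
commutes with all its automorphisms.

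\end{document}
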